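\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\orb}{\mathcal{O}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qlb}{\bar{\mathbb{Q}}_\ell}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\wav}{wav}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Unipotent supports and ideals of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

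\begin{abstract}
Let $G$ be a connected reductive group defined over $\F_q$. Achar and Aubert
showed that the unipotent classes on which an irreducible character of
$G(\F_q)$, or a character sheaf of $G$, is nonzero lie in the closure of its
unipotent support. They treat the classical groups by the combinatorics of
symbols and the exceptional groups by computer. We give a short proof which is
the same in all types. It rests on the following observation: in the polynomial
ring on which a Weyl group acts, the lowest copy of a special representation
generates an ideal containing all the other copies.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over $\bar\F_q$, with Frobenius map $F$,
and let $p$ be the characteristic. For large $p$, Lusztig \cite{LUS} attached a
unipotent class, the \emph{unipotent support}, to each irreducible character
$\rho$ of $G^F$ and to each family $\hat G_{s,\Fa}$ of character sheaves. We
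write these classes $\orb_\rho$ and $\orb_{s,\Fa}$. Any other unipotent class on
which the character, or a sheaf of the family, is nonzero has smaller dimension.
Geck \cite{GVM} and Geck and Malle \cite{GMU} obtained $\orb_\rho$ for all $p$
by means of average values, and Taylor \cite{Ta} carried Lusztig's method over
to good $p$.

Achar and Aubert \cite{AA} strengthened the inequality of dimensions to an
inclusion of closures. Their theorem has three forms:
\begin{enumerate}
\item[(A)] if $p$ is good and the centre of $G$ is connected, a sheaf in
$\hat G_{s,\Fa}$ vanishes at the unipotent elements outside
$\overline{\orb_{s,\Fa}}$;
\item[(B)] for all $G$ and $p$, the average value of $\rho$, weighted or not,
vanishes on the unipotent classes outside $\overline{\orb_\rho}$;
\item[(C)] under the hypotheses of (A), $\rho$ vanishes at the unipotent
elements outside $\overline{\orb_\rho}$.
\end{enumerate}
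Their proof decomposes induced representations of Weyl groups type by type,
using symbols and the program \textsf{CHEVIE}. It then follows the explicit
generalised Springer correspondence through each classical type. Later work,
such as \cite{Ta}, quotes the result, and we know of no other proof.

Our aim is to prove (A), (B) and (C) without these computations. There are two
steps. A positivity argument shows that a class which is maximal for a family of
characters is detected by the special representation of the family, and by the
\emph{trivial} local system. The corresponding part of the cohomology of a
Springer fibre comes from a polynomial ring. The observation in the abstract
(Lemma~\ref{lem:ideal}) then identifies the class.

The positivity argument is adapted from Lusztig \cite{LUS}; see also
\cite{GGGG,GH}. For symmetric groups, Lemma~\ref{lem:ideal} is the known fact
that a Specht ideal contains its isotypic component \cite{Wo,MRV}. We have not
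found the general case in the literature. Its proof is a parity argument of the
kind used by Kato \cite{Ka}, applied to a lifting problem like that of
\cite{BBFGK}. The overall plan was suggested by Joseph's irreducibility theorem
for associated varieties \cite{Jo}, which we do not use.

Section~\ref{sect:review} states the standard results on which we rely. Some of
them were first proved case by case, but none depends on \cite{AA}. We do not
assume the unipotent case of (B), due to Geck and Malle, or their comparison of
families with the closure order \cite[Proposition~2.2]{GMU}. The two steps above
occupy Section~\ref{sect:induced}, and Section~\ref{sect:bad} reaches bad
characteristic by specialisation. Statements (A), (B) and (C) are
Theorems~\ref{thm:sheaves}, \ref{thm:average} and~\ref{thm:values}; in the last
one we drop the assumption of \cite{AA} that $G$ is split. References to
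\cite{AA} are to the version of April 2003. That version also asserts that each
single character sheaf not vanishing on the unipotent variety has a greatest
unipotent class in its support. This is false (Remark~\ref{rem:counter}), so the
unipotent support in (A) must be taken in Lusztig's sense.

We write $\orb'\le\orb$ for $\orb'\subset\overline\orb$, and we identify $\Qlb$
with $\C$. Except in Theorem~\ref{thm:average}, the centre of $G$ is assumed
connected.

\section{Review of Springer representations and families}
\label{sect:review}

Fix an $F$-stable maximal torus $T$ in an $F$-stable Borel subgroup $B=TU$. Let
$W$ be the Weyl group, $\varepsilon$ its sign character, and $S$ the symmetric
algebra of $X(T)\otimes\C$. Let $G^*\supset T^*$ be dual to $G\supset T$.

\subsection{Springer representations}

For this subsection see \cite{LIC,ShA}. Consider the proper maps
$\pi\colon G\times^BB\to G$ and $\mu\colon G\times^BU\to G$. The complex
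$\pi_*\Qlb$ is the intersection cohomology extension of its restriction to the
strongly regular semisimple set, over which $\pi$ is a $W$-torsor. Thus $W$ acts
on it, and on its restriction $K=\mu_*\Qlb$ to the unipotent variety. The stalk
of $K$ at $u$ is the cohomology $H^*(\B_u)$ of the Springer fibre. We have
\[
K=\bigoplus_{E\in\Irr(W)}E\otimes K_E,\qquad
K_E=\IC(\overline{\orb_E},\CL_E)[-2d_E].
\]
Here $\orb_E$ is a unipotent class, $\CL_E$ is an irreducible equivariant local
system on it, placed in degree $0$, and $d_E=\dim\B_u$ for $u\in\orb_E$. The map
$E\mapsto(\orb_E,\CL_E)$ is injective. For every class $\orb$, the pair
$(\orb,1)$ with trivial local system is the image of a representation, denoted
$E_\orb$. In particular,
\begin{equation}\label{eq:supp}
\text{if $E$ occurs in $H^*(\B_u)$, then $u\in\overline{\orb_E}$.}
\end{equation}

Chern classes of line bundles on $G/B$ give a $W$-equivariant algebra
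homomorphism $r_u\colon S\to H^*(\B_u)$. Its image is fixed by the component
group $A(u)$ of the centraliser of $u$. Let $u\in\orb$ and $d=\dim\B_u$. The
$d$-th power of an ample class is a nonzero element of
$H^{2d}(\B_u)^{A(u)}=E_\orb$. Hence
\begin{equation}\label{eq:top}
\text{$E_\orb$ occurs in the image of $r_u$ for $u\in\orb$.}
\end{equation}

Finally, for all $p$ and $q$, the value of a Deligne--Lusztig character at a
unipotent element $u\in G^F$ is \cite{LGF,Sh}
\begin{equation}\label{eq:green}
R_{T_w}(s)(u)=\sum_i(-1)^i\Tr(wF,H^i(\B_u)).
\end{equation}

\subsection{Families}

For this subsection see \cite[Chapters~4, 6 and~13]{Lbook}. For $s\in T^*$, let
$W_s\subset W$ be the Weyl group of $C_{G^*}(s)$. A family
$\Fa\subset\Irr(W_s)$ contains one special representation $E_\Fa$. In the lowest
degree of $S$ in which $E_\Fa$ occurs, it occurs once; let $P_\Fa\subset S$ be
this copy. The $W$-module generated by $P_\Fa$ is irreducible. It is the
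truncated induction $jE_\Fa$, a constituent of $\Ind_{W_s}^WE_\Fa$, and by
definition
\[
\orb_{s,\Fa}=\orb_{jE_\Fa}.
\]

The set $\Irr(G^F)$ is partitioned into subsets $\E_{s,\Fa}$, indexed by the
$F$-stable $W$-orbits of pairs $(s,\Fa)$. Let $\rho_{\rm unif}$ be the
orthogonal projection of $\rho\in\E_{s,\Fa}$ on the \emph{uniform} functions,
that is, on the span of the Deligne--Lusztig characters. By
\cite[Main Theorem~4.23]{Lbook},
\begin{equation}\label{eq:unif}
\rho_{\rm unif}=\sum_{w\in W_s}f(w)\,R_{T_{ww_1}}(s),
\end{equation}
where $w_1\in W$ satisfies $w_1F(s)=s$, and $f$ is a linear combination of
matrix coefficients of members of $\Fa$.

Let $D$ be Alvis--Curtis duality, a self-adjoint involution on class functions,
and let $\rho^*=\pm D\rho$ be the irreducible character dual to $\rho$. Suppose
now that $F$ is split and fixes $s$. For $E\in\Irr(W_s)$ put
\[
R_E=|W_s|^{-1}\sum_{w\in W_s}\Tr(w,E)\,R_{T_w}(s).
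\]
Then $\E_{s,\Fa}$ is the set of constituents of the $R_E$ with $E\in\Fa$. Since
$DR_E=R_{E\otimes\varepsilon}$, the map $\rho\mapsto\rho^*$ takes $\E_{s,\Fa}$
onto $\E_{s,\Fa\otimes\varepsilon}$. We shall need the following positivity:
\begin{equation}\label{eq:pos}
DR_{E_\Fa}=\sum_{\rho\in\E_{s,\Fa}}c_\rho\,\rho^*,\qquad
\text{with all $c_\rho>0$.}
\end{equation}
This is read off from the same theorem of Lusztig. It labels the members of
$\E_{s,\Fa\otimes\varepsilon}$ by pairs $x=(g,\sigma)$, with $g$ in a finite
group and $\sigma\in\Irr(C(g))$, and gives the coefficients as
$\Delta(x)\{x,x_{E_\Fa\otimes\varepsilon}\}$. These are multiplicative, so we
may take $W_s$ irreducible. If $E_\Fa\otimes\varepsilon$ is special, its label
is $(1,1)$, we have $\Delta=1$, and the coefficient is $\dim\sigma/|C(g)|$.
Otherwise $\Fa$ is one of the three exceptional families. The finite group then
has order $2$, with nontrivial character $\tau$, and the label is $(1,\tau)$.
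In this case $\Delta(x)=\tau(g)$ and $\{x,(1,\tau)\}=\tau(g)/2$, so the
coefficient is $1/2$.

\subsection{Generalised Gelfand--Graev characters}

Let $\orb$ be an $F$-stable unipotent class, and let $u_1,\dots,u_r$ represent
the $G^F$-classes in $\orb^F$. Put $a_i=[A(u_i):A(u_i)^F]$. The \emph{average}
and \emph{weighted average} of a class function $f$ are
\[
\av(f,\orb)=\sum_{u\in\orb^F}f(u),\qquad
\wav(f,\orb)=\sum_ia_if(u_i).
\]
The characteristic functions $Y_\iota$ of the $F$-stable irreducible equivariant
local systems $\iota$ on $\orb$ form a basis of the class functions on $\orb^F$.
We have $Y_1=1$, and $\wav(Y_\iota,\orb)=0$ for $\iota\ne1$.

Assume that $p$ is good. Kawanaka attached to each unipotent $u\in G^F$ the
character $\Gamma_u$ of a representation of $G^F$. Put
$\Gamma_\iota=\sum_ia_iY_\iota(u_i)\Gamma_{u_i}$. We use two properties:
\begin{enumerate}
\item[($\Gamma$1)] $D\Gamma_\iota$ vanishes outside the unipotent classes
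$\orb'\ge\orb$;
\item[($\Gamma$2)] for $\iota,\iota'$ on $\orb$, we have
$\langle Y_{\iota'},D\Gamma_\iota\rangle\neq0$ if and only if $\iota=\iota'$.
\end{enumerate}
They are consequences of Lusztig's formula for $\Gamma_\iota$
\cite[\S\S6--8]{LUS}; see \cite[2.4]{GGGG} or \cite[\S2]{DLM}. Taylor
\cite[\S11]{Ta} proved that formula for good $p$ and all $q$, for $GL_n$ and for
the simple adjoint groups not of type $A$. This covers our situation: the centre
being connected, both properties depend only on the adjoint group, and they are
compatible with products and restriction of scalars.

\begin{lem}\label{lem:pos}
Let $p$ be good and $\Sigma\subset\Irr(G^F)$. Let $\orb$ be maximal among the
unipotent classes on which some member of $\Sigma$ is nonzero. If
$Df=\sum_{\rho\in\Sigma}c_\rho\rho^*$ with all $c_\rho>0$, then
$\wav(f,\orb)\ne0$.
\end{lem}

\begin{proof}
Let $h$ be in the span of $\Sigma$, so that $h$ vanishes on the classes
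$\orb'>\orb$. By ($\Gamma$1) and ($\Gamma$2), the number
$\langle Dh,\Gamma_\iota\rangle=\langle h,D\Gamma_\iota\rangle$ is a nonzero
multiple of the coefficient of $Y_\iota$ in $h|_{\orb^F}$. Taking for $h$ a
member $\rho$ of $\Sigma$ which is nonzero on $\orb^F$, we get
$\langle\rho^*,\Gamma_{u_i}\rangle\neq0$ for some $i$. Multiplicities are
nonnegative, so
\[
\langle Df,\Gamma_1\rangle
=\sum_{\rho,i}c_\rho a_i\langle\rho^*,\Gamma_{u_i}\rangle>0,
\]
where $\Gamma_1$ means $\Gamma_\iota$ for the trivial local system. Taking
$h=f$, we see that $Y_1$ occurs in $f|_{\orb^F}$, as required.
\end{proof}

\section{Supports of induced representations}
\label{sect:induced}

Fix $s\in T^*$ and a family $\Fa$ of $W_s$. The next statement corresponds to
\cite[Proposition~3.3(1)]{AA}. No condition is imposed on $p$.

\begin{prop}\label{prop:ind}
If $E_1\in\Fa$ and $E$ is an irreducible constituent of $\Ind_{W_s}^WE_1$, then
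$\orb_E\le\orb_{s,\Fa}$.
\end{prop}

We prove it in this section for good $p$, and in the next one in general. First
we record the form in which it will be applied.

\begin{thm}\label{thm:fibre}
If $u$ is a unipotent element outside $\overline{\orb_{s,\Fa}}$, then no member
of $\Fa$ occurs in the restriction of $H^*(\B_u)$ to $W_s$.
\end{thm}

\begin{proof}
Combine Frobenius reciprocity, \eqref{eq:supp} and Proposition~\ref{prop:ind}.
\end{proof}

The following lemma is the heart of the paper. It concerns only the action of
$W_s$ on $S$, so we are free to prove it over $\C$.

\begin{lem}\label{lem:ideal}
The $E_\Fa$-isotypic component of $S$ is contained in the ideal $S\cdot P_\Fa$.
\end{lem}

\begin{proof}
Let $H$ be the complex reductive group whose root datum is dual to that of
$C_{G^*}(s)$. Its character lattice is $X(T)$ and its Weyl group is $W_s$. In
this proof $K$ denotes the Springer sheaf on the unipotent variety $N$ of $H$,
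and morphisms are taken in the $H$-equivariant derived category. We use three
standard facts.
\begin{enumerate}
\item[(i)] Being special, $E_\Fa$ equals $E_\orb$ for some unipotent class
$\orb$ of $H$ \cite[13.1]{Lbook}.
\item[(ii)] Springer fibres have no odd cohomology \cite{DLP}. As $K$ is
self-dual up to an even shift, its stalks and costalks lie in even degrees.
\item[(iii)] $\Hom^*(K,K)=S\rtimes W_s$, and the module $\Hom^*(\C_N,K)$ over
this algebra is $S$ with its usual action \cite{LCL}, \cite[\S3]{Ka}.
\end{enumerate}

Put $X=\overline\orb$ and $I=\IC(X,\C)$, and let $\eta\colon\C_X\to I$ be the
canonical morphism. It spans $\Hom^0(\C_X,I)$, and there are no morphisms of
negative degree. Up to an even shift, $E_\Fa\otimes I$ is the $E_\Fa$-isotypic
summand of $K$. So the $E_\Fa$-isotypic component of $S$ is
$E_\Fa\otimes\Hom^*(\C_X,I)$, and $P_\Fa=E_\Fa\otimes\eta$.

We claim that every element of $\Hom^*(\C_X,I)$ has the form $\phi\circ\eta$
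with $\phi\in\Hom^*(I,I)$. Let $M$ be the cone of $\eta$. Since $\eta$ is
injective on the cohomology of stalks, (ii) shows that the stalks of $M$ lie in
even degrees, as do the costalks of $I$. The equivariant cohomology of an orbit
with coefficients in a local system is also even, being a direct summand of a
sum of copies of the cohomology of the classifying space of a connected group.
Hence $\Hom^{\rm odd}(i^*M,i^!I)=0$ for the inclusion $i$ of each orbit, and
induction on the orbits gives $\Hom^{\rm odd}(M,I)=0$. Likewise
$\Hom^{\rm odd}(\C_X,I)=0$. The claim now follows from the exact sequence
\[
\Hom^{2k}(I,I)\longrightarrow\Hom^{2k}(\C_X,I)\longrightarrow
\Hom^{2k+1}(M,I)=0.
\]

Each $1\otimes\phi$ extends by zero to an element of $\Hom^*(K,K)$. By (iii),
the isotypic component therefore lies in
$(S\rtimes W_s)\cdot P_\Fa=S\cdot P_\Fa$.
\end{proof}

\begin{lem}\label{lem:triv}
Let $\orb$ be a unipotent class of $G$ such that $E_\orb$ occurs in
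$\Ind_{W_s}^WE_\Fa$, and let $u\in\orb$. Then $jE_\Fa$ occurs in the image of
$r_u$. In particular $\orb\le\orb_{s,\Fa}$.
\end{lem}

\begin{proof}
By \eqref{eq:top} and Frobenius reciprocity, $r_u$ is nonzero on the
$E_\Fa$-isotypic component of $S$. The kernel of $r_u$ is an ideal, so by
Lemma~\ref{lem:ideal} it does not contain $P_\Fa$. Thus $r_u$ is nonzero on the
irreducible $W$-module $jE_\Fa$ generated by $P_\Fa$. The last assertion follows
from \eqref{eq:supp}.
\end{proof}

We can now treat good characteristic. Proposition~\ref{prop:ind} does not
involve $F$, and the hypotheses on $F$ below hold for a suitable power of any
Frobenius map.

\begin{prop}\label{prop:split}
Suppose that $p$ is good, and that $F$ is split and fixes $s$ and every
unipotent class. Then $\orb_{s,\Fa}$ is the greatest unipotent class on which
some member of $\E_{s,\Fa}$ is nonzero. Moreover
$jE_\Fa=E_{\orb_{s,\Fa}}$, and Proposition~\ref{prop:ind} holds.
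\end{prop}

\begin{proof}
Let $\Omega$ be the set of unipotent classes on which some member of
$\E_{s,\Fa}$ is nonzero. Let $E_1\in\Fa$. By \eqref{eq:green}, on unipotent
elements we have
\begin{equation}\label{eq:RE}
R_{E_1}=\sum_{E\in\Irr(W)}\langle E,\Ind_{W_s}^WE_1\rangle\,Q_E,
\end{equation}
where $Q_E$ is the characteristic function of $K_E$. This function vanishes
outside $\overline{\orb_E}$, and on $\orb_E^F$ it is a nonzero multiple of
$Y_{\CL_E}$. The $Y_\iota$ are linearly independent, so $R_{E_1}$ is nonzero on
each class that is maximal among the $\orb_E$ contributing to \eqref{eq:RE}.
Since $R_{E_1}$ is in the span of $\E_{s,\Fa}$, we obtain:
\begin{enumerate}
\item[($*$)] if $E_1\in\Fa$ and $E$ occurs in $\Ind_{W_s}^WE_1$, then $\orb_E$
lies in the closure of a member of $\Omega$.
\end{enumerate}

Let $\orb$ be any maximal element of $\Omega$. By \eqref{eq:pos} and
Lemma~\ref{lem:pos}, we have $\wav(R_{E_\Fa},\orb)\ne0$. By ($*$), no
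constituent $E$ of $\Ind_{W_s}^WE_\Fa$ has $\orb_E>\orb$. So on $\orb^F$ the
function $R_{E_\Fa}$ is a combination of the $Y_{\CL_E}$, for the constituents
$E$ with $\orb_E=\orb$. Only the trivial local system has nonzero weighted
average, so $E_\orb$ is a constituent. Lemma~\ref{lem:triv} now gives
$\orb\le\orb_{s,\Fa}$, and ($*$) applied to $jE_\Fa$ forces equality.

Thus $\orb_{s,\Fa}$ is the only maximal element of $\Omega$, and ($*$) becomes
Proposition~\ref{prop:ind}. Finally, Lemma~\ref{lem:triv} shows that $jE_\Fa$
occurs in $H^*(\B_u)^{A(u)}$ for $u\in\orb_{s,\Fa}$. Its local system is
therefore trivial.
\end{proof}

\section{Passage to bad characteristic}
\label{sect:bad}

This section is needed only for (B) in bad characteristic. The comparison of
unipotent classes in different characteristics goes back to Spaltenstein
\cite[Chapter~III]{Sp}. Let $G^0$ be a group with the root datum of $G$ over an
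algebraically closed field of characteristic $0$. A superscript $0$ refers to
this group.

\begin{lem}\label{lem:spec}
Let $\orb^0$ be a unipotent class of $G^0$ and put $E'=E_{\orb^0}$. If
$E\in\Irr(W)$ satisfies $\orb^0_E\le\orb^0$, then $\orb_E\le\orb_{E'}$ in $G$.
\end{lem}

\begin{proof}
Take a split reductive group scheme $\bG$ over a complete discrete valuation
ring $R$, with special fibre $G$ and geometric generic fibre $G^0$. We may
assume that the unipotent classes of $G^0$ are defined over the fraction field.
Let $\Psi$ be the nearby cycles functor \cite[Expos\'e~XIII]{SGA}.

The maps $\pi$ and $\mu$ are defined over $R$. They are proper, and their
sources are smooth over $R$. Hence $\Psi$ takes the restriction morphism
$\pi_*\Qlb\to\mu_*\Qlb$ on $G^0$ to the same morphism on $G$. It respects the
actions of $W$: these are determined over the strongly regular semisimple set,
where $\pi$ is a $W$-torsor over $R$. Therefore $\Psi(K_E^0)=K_E$. It follows
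that $\orb_E$ lies in the closure of $\orb_E^0$ in $\bG$, and so in the closure
of $\orb^0$.

Let $u\in\orb_E$. After a finite extension of $R$, there is a point of $\bG(R)$
with special value $u$ and generic value $v\in\orb^0$. The scheme of Borel
subgroups containing this point is proper over $R$. So there is a specialisation
map $H^*(\B_u)\to H^*(\B_v)$, and it is compatible with Chern classes. Thus
$\ker r_u\subset\ker r_v$. By \eqref{eq:top}, $E'$ occurs in $S/\ker r_v$, hence
in $S/\ker r_u\subset H^*(\B_u)$. By \eqref{eq:supp},
$u\in\overline{\orb_{E'}}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ind} for arbitrary $p$]
The statement depends only on the adjoint group and on the subgroup $W_s$, so we
may take $G$ adjoint. The element $s$ has finite order, and the same subgroup
$W_s$ arises in every characteristic prime to that order. In large
characteristic, the Springer correspondence and the closure order agree with
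those of $G^0$. Proposition~\ref{prop:split} therefore gives a class $\orb^0$ of
$G^0$ with $jE_\Fa=E_{\orb^0}$ and $\orb_E^0\le\orb^0$. By
Lemma~\ref{lem:spec}, $\orb_E\le\orb_{jE_\Fa}=\orb_{s,\Fa}$.
\end{proof}

\section{Application to unipotent supports of character sheaves}

Assume that $p$ is good. The character sheaves of $G$ are partitioned into
families $\hat G_{s,\Fa}$ \cite[\S16]{LCS}. We need two facts about
$A\in\hat G_{s,\Fa}$. First, its restriction to the unipotent variety is a shift
of a perverse sheaf \cite[2.6]{LCV}. Secondly, suppose that $F$ is split and
fixes $s$, and that $\varphi\colon F^*A\to A$ is an isomorphism. Then the
characteristic function $\chi_{A,\varphi}$ lies in the span of $\E_{s,\Fa}$, by
Shoji's theorem \cite{Sh}.

\begin{thm}\label{thm:sheaves}
Let $p$ be good and $A\in\hat G_{s,\Fa}$. If the restriction of $A$ to a
unipotent class $\orb$ is nonzero, then $\orb\le\orb_{s,\Fa}$.
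\end{thm}

\begin{proof}
We may assume that $\orb$ is maximal among the unipotent classes on which $A$ is
nonzero. The stalk of $A$ at $u\in\orb$ is then concentrated in one degree.
Choose $F$ as in Proposition~\ref{prop:split}, fixing $u$ and admitting an
isomorphism $\varphi\colon F^*A\to A$. Now $\varphi$ induces an automorphism of
a nonzero vector space, so some positive power of it has nonzero trace.
Replacing $F$ by that power, we have $\chi_{A,\varphi}(u)\ne0$. Hence some
member of $\E_{s,\Fa}$ is nonzero at $u$, and Proposition~\ref{prop:split}
applies.
\end{proof}

\begin{remark}\label{rem:counter}
Theorem~5.2 of \cite{AA} asserts that if $A$ is nonzero on the unipotent
variety, then there is a greatest unipotent class $\orb_A$ on which it is
nonzero. Whenever $\orb_A$ exists, Theorem~\ref{thm:sheaves} gives
$\orb_A\le\orb_{s,\Fa}$, which is \cite[Proposition~5.4]{AA}. But it need not
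exist.

Let $G=PSp_8$ with $p$ odd, and let $s\in Spin_9$ have centraliser $Spin_8$. Let
$E_1$ be the representation of $W_s=W(D_4)$ labelled by the unordered pair of
partitions $\{(2),(1,1)\}$. Then
\[
\Ind_{W_s}^WE_1=E\oplus E',\qquad E=((2),(1,1)),\quad E'=((1,1),(2)).
\]
By \cite[2.6]{LCV}, the principal series character sheaf attached to $(s,E_1)$
restricts to a shift of $K_E\oplus K_{E'}$ on the unipotent variety. The classes
$\orb_E$ and $\orb_{E'}$ have Jordan types $(4,2,1,1)$ and $(3,3,2)$
\cite[\S13.3]{Ca}. Both have dimension $24$, so they are incomparable. Here
$\orb_{s,\Fa}$ has type $(4,2,2)$, and its closure contains both.
\end{remark}

\section{Application to unipotent supports of characters}

\subsection{Average values}

In this subsection $p$, $F$ and the centre of $G$ are arbitrary. The unipotent
support $\orb_\rho$ of $\rho\in\Irr(G^F)$ is the unique class of greatest
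dimension with $\wav(\rho,\orb)\neq0$. When the centre is connected and
$\rho\in\E_{s,\Fa}$, it equals $\orb_{s,\Fa}$ \cite[Theorem~3.7]{GMU}. We also
use the fact that $\av(\cdot,\orb)$ and $\wav(\cdot,\orb)$ are scalar products
with uniform functions \cite[Proposition~1.3]{GVM}.

\begin{thm}\label{thm:average}
Let $G$ be any connected reductive group over $\F_q$, let $\rho\in\Irr(G^F)$,
and let $\orb$ be an $F$-stable unipotent class. If $\av(\rho,\orb)\ne0$ or
$\wav(\rho,\orb)\ne0$, then $\orb\le\orb_\rho$.
\end{thm}

\begin{proof}
Take a regular embedding of $G$ in a group $G_0$ with connected centre, and
$\rho_0\in\Irr(G_0^F)$ lying over $\rho$. The constituents of $\rho_0|_{G^F}$
are $G_0^F$-conjugate, and each of the two averages of $\rho_0$ on $\orb$ is a
positive multiple of the same average of $\rho$
\cite[proof of Theorem~3.7]{GMU}. So we may assume that the centre of $G$ is
connected, and that $\rho\in\E_{s,\Fa}$.

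The averages of $\rho$ are those of $\rho_{\rm unif}$. By \eqref{eq:unif} and
\eqref{eq:green}, for $u\in\orb^F$ we have
\[
\rho_{\rm unif}(u)=\sum_i(-1)^i\Tr(zw_1F,H^i(\B_u)),\qquad
z=\sum_{w\in W_s}f(w)\,w.
\]
Representations of $W_s$ are self-dual, so $z$ acts as zero on every irreducible
representation outside $\Fa$. If $\orb\not\le\orb_{s,\Fa}$, then $z$ acts as
zero on $H^*(\B_u)$ by Theorem~\ref{thm:fibre}, and both averages vanish.
\end{proof}

\subsection{Values at unipotent elements}

\begin{thm}\label{thm:values}
Suppose that $p$ is good and that the centre of $G$ is connected. If
$\rho\in\E_{s,\Fa}$ is nonzero at a unipotent element $u\in G^F$, then $u$ lies
in the closure of $\orb_\rho=\orb_{s,\Fa}$.
\end{thm}

\begin{proof}
Among the unipotent classes on which $\rho$ is nonzero, choose a maximal one
$\orb$ with $u\in\overline\orb$. Lemma~\ref{lem:pos}, with $\Sigma=\{\rho\}$ and
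$f=\pm\rho$, gives $\wav(\rho,\orb)\ne0$. By Theorem~\ref{thm:average},
$\orb\le\orb_\rho$.
\end{proof}

\begin{remark}
The hypotheses on $p$ and on the centre enter this last proof only through
($\Gamma$1) and ($\Gamma$2). The inclusion $u\in\overline{\orb_\rho}$ therefore
also holds for groups with disconnected centre whenever these properties do, for
instance when $p$ and $q$ are large \cite{LUS}.
\end{remark}

\end{document}
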